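# Fractions of perfect complexes and reconstruction of schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Balmer's theorem that a scheme is determined by its tensor triangulated category of perfect complexes, and a morphism of schemes by its pull-back functor. No classification of thick subcategories or of prime ideals is quoted or reproved, even over a ring. The tensor product locates the closed points, and the other points are read off from the local rings at the closed ones. The only geometric input, proved here, is that every local section of a complex is a quotient of two global morphisms with perfect source. The proof applies to all quasi-compact and quasi-separated schemes, reduced or not.

## 1. Introduction

Non-isomorphic schemes can have equivalent categories $\mathrm D^{\rm perf}$ of perfect complexes. Balmer [1] discovered that the derived tensor product removes this ambiguity: on reduced noetherian schemes, the functor $X\mapsto(\mathrm D^{\rm perf}(X),\otimes)$ is faithful, and schemes with $\otimes$-equivalent categories are isomorphic.

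We prove his result in the following form, where *qcqs* stands for quasi-compact and quasi-separated.

**Theorem.** *Let $X$ be a qcqs scheme.*

(a) *Two morphisms of schemes $f,g:Y\to X$ are equal as soon as the functors $Lf^*,Lg^*:\mathrm D^{\rm perf}(X)\to\mathrm D^{\rm perf}(Y)$ are isomorphic.*

(b) *If $Y$ is qcqs and there is a $\otimes$-equivalence $\mathrm D^{\rm perf}(X)\to\mathrm D^{\rm perf}(Y)$, then $X\simeq Y$. If this equivalence is $Lg^*$ for some $g:Y\to X$, then $g$ is an isomorphism.*

These are Theorems 6.1 and 6.2. A scheme with noetherian underlying space is qcqs, so they contain the main theorem of [1] and its non-reduced variants [1, 8.6 and 9.7]. Reconstruction in this generality is known [6]; our contribution is the proof.

The proof in [1] rests on two substantial results. One is the localization theorem of Thomason and Trobaugh [15]. The other is Thomason's classification of thick $\otimes$-ideals [14], which extends work of Hopkins and Neeman [10] and was proved through tensor nilpotence. The later reconstructions [2], [6], [9] also depend on this classification. Kock and Pitsch [8] and Stevenson [13] give more direct routes, in which the classification is proved without tensor nilpotence. Chedalavada [7] reduces it to Neeman's theorem for noetherian rings. All these proofs determine every thick $\otimes$-ideal, or equivalently every prime one. Bhatt's Tannaka duality [4] is of a different kind, as it starts from a symmetric monoidal functor of $\infty$-categories.

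We show that the classification step can be omitted. By quasi-compactness, the closed points correspond to the maximal classes of non-zero objects stable under $\otimes$. At a closed point $x_0$, a Verdier quotient recovers the ring $\mathcal O_{X,x_0}$ together with its modules $H^n(P_{x_0})$. Any other point $x$ is a prime ideal of such a ring, and localizing these modules tells us which complexes vanish at $x$. This argument takes a few lines (5.2 and 5.4), and we have not found it in the literature.

From the localization theorem we need only one special case, Proposition 3.3, and we prove it in full. Thus we quote only the calculus of fractions and the basic facts listed in 2.2. No spectrum, idempotent completion, Bousfield localization or noetherian approximation occurs.

Several ingredients are borrowed. The results of Section 3 go back to [15, §5]. Their proof by Koszul complexes, the object $Q\oplus TQ$ and induction on an affine cover follows [11], [5, §3.3] and the section "Lifting complexes" of [12]. Recovering functions as endomorphisms of the unit in a quotient is Balmer's idea [1, §9], as is the conjugation argument in 6.1. For the quotients at a point, compare [9]. Multiplicative classes, and the link between closed points and minimal primes, appear in [2, §2]. Localization at a prime of the endomorphism ring of the unit is studied in [3].

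Section 2 fixes the conventions. Part I writes sections as fractions and computes stalks. Part II deduces the Theorem and closes with some comments.

**Contents**

1. Introduction.
2. Preliminaries on perfect complexes.

*Part I. Fractions*

3. Sections as fractions.
4. Supports and stalks.

*Part II. Reconstruction of schemes*

5. The underlying topological space.
6. The main result.
7. Comments.

## 2. Preliminaries on perfect complexes

*2.1. Definition.* For a scheme $X$, let $\mathrm D(X)$ be the derived category of all $\mathcal O_X$-modules, with translation $T$ and derived tensor product $\otimes$. Let $\mathrm D_{\rm qc}(X)$ be the full subcategory of complexes with quasi-coherent cohomology. It contains the category $\mathrm D^{\rm perf}(X)$ of *perfect* complexes, those locally isomorphic to a bounded complex of finite free modules.

A *$\otimes$-equivalence* is an exact equivalence $\varphi:\mathrm D^{\rm perf}(X)\to\mathrm D^{\rm perf}(Y)$ such that $\varphi(P\otimes Q)\simeq\varphi P\otimes\varphi Q$ for all $P,Q$. We impose no naturality or coherence on these isomorphisms, and no condition on the unit.

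*2.2. Standard facts.* We use the following; see the chapters "Cohomology of Sheaves" and "Derived Categories of Schemes" of [12].

(1) For $V=\operatorname{Spec}A$, sheafification is an equivalence $\mathrm D(A)\simeq\mathrm D_{\rm qc}(V)$ compatible with $\otimes$. Perfect complexes correspond to bounded complexes of finitely generated projective modules. We identify the two categories.

(2) Let $j:W=D(f_1)\cup\dots\cup D(f_r)\to V$ be the inclusion of a quasi-compact open. If $Q\in\mathrm D_{\rm qc}(W)$ has bounded cohomology, then $Rj_*Q$ has bounded quasi-coherent cohomology, and it restricts to $Q$ on $W$. Put $f_I=\prod_{i\in I}f_i$ and consider the Čech complex $C$, with its augmentation:
$$C^p=\bigoplus_{I\subset\{1,\dots,r\},\ |I|=p+1}A_{f_I}\quad(p\ge0),\qquad \eta:A\to C.$$
For a complex $M$ of $A$-modules, the unit $M\to Rj_*(M|_W)$ is naturally identified with $\eta\otimes1:M\to C\otimes_AM$. In particular $H^0(W,M)=H^0(C\otimes_AM)$.

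(3) A perfect complex $P$ has a perfect dual $P^\vee$, with $P^{\vee\vee}\simeq P$. There are bijections $\operatorname{Hom}(E,P\otimes M)\simeq\operatorname{Hom}(P^\vee\otimes E,M)$, natural in all variables and compatible with restriction to opens.

(4) Extension by zero from an open subset is exact, and it is left adjoint to restriction, also on derived categories.

*2.3. Notation.* For $P$ perfect, put $\operatorname{Supph}(P)=\{x\in X\mid P_x\not\simeq0\}$.

**2.4. Lemma.** *For perfect complexes $P,Q$ on $X$ and a morphism $f:Y\to X$, the set $\operatorname{Supph}(P)$ is closed, and*
$$\operatorname{Supph}(P\otimes Q)=\operatorname{Supph}(P)\cap\operatorname{Supph}(Q),\qquad \operatorname{Supph}(Lf^*P)=f^{-1}\operatorname{Supph}(P).$$

*Proof.* Near $x$, represent $P$ by a bounded complex of finite free modules. If a matrix entry of a differential is invertible at $x$, we can split off a contractible summand $\mathcal O\to\mathcal O$ near $x$. So we may assume that all differentials vanish over the residue field $k(x)$. Then either $P$ is zero near $x$, or $P\otimes k(x)\not\simeq0$. Hence $\operatorname{Supph}(P)$ is closed and equals $\{x\mid P\otimes k(x)\not\simeq0\}$. Both formulas now reduce to the case of fields, where they are clear. $\square$

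# Part I. Fractions

## 3. Sections as fractions

*3.1. Definition.* A *fraction* on $X$ with values in $M\in\mathrm D(X)$ is a diagram
$$\mathcal O_X\xleftarrow{\ s\ }P\xrightarrow{\ a\ }M$$
in $\mathrm D(X)$ with $P$ perfect. The morphism $s$ is invertible on the open set $X_s=X-\operatorname{Supph}(\operatorname{cone}s)$. There the fraction defines a section
$$a/s:=a\circ s^{-1}\in\operatorname{Hom}(\mathcal O_{X_s},M|_{X_s})=H^0(X_s,M).$$

We want to show that all sections arise in this way, and we start over an affine scheme.

**3.2. Lemma.** *Let $W$ be a quasi-compact open of $V=\operatorname{Spec}A$. Call an object of $\mathrm D(W)$ extendable if it is isomorphic to the restriction of a perfect complex on $V$.*

(1) *Let $E\in\mathrm D^{\rm perf}(V)$, $M\in\mathrm D_{\rm qc}(V)$ and $\alpha:E|_W\to M|_W$. There are morphisms $E\xleftarrow{t}E'\xrightarrow{b}M$ with $E'$ perfect, $t|_W$ invertible and $b|_W=\alpha\circ t|_W$.*

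(2) *Extendable objects are stable under translations and cones.*

(3) *For every perfect complex $Q$ on $W$, the object $Q\oplus TQ$ is extendable.*

*Proof.* We use the notation of 2.2 (2).

(1) For $n\ge1$, let $C_n$ be the complex of free $A$-modules with one basis vector $e_I$ in degree $|I|-1$ for each non-empty $I$, and with differential
$$de_I=\sum_{i\notin I}\pm f_i^n\,e_{I\cup\{i\}},$$
the signs being those of $C$. Define $C_n\to C_{n+1}$ by $e_I\mapsto f_Ie_I$. Then $C=\varinjlim C_n$, where $e_I\in C_n$ maps to $f_I^{-n}$. The augmentation $\eta$ lifts to $\eta_n:A\to C_n$, $1\mapsto\sum_if_i^ne_{\{i\}}$. The cone of $\eta_n$ is a translate of the Koszul complex of $f_1^n,\dots,f_r^n$, which is acyclic on $W$. Thus $\eta_n$, $\eta$ and $C_n\to C$ are all invertible on $W$.

By adjunction, $\alpha$ gives $\beta:E\to C\otimes M$ with $\beta|_W=(\eta\otimes1)\alpha$. Represent $E$ by a bounded complex of finitely generated projectives. Then $\beta$ is given by a chain map, and it factors through some $\beta_n:E\to C_n\otimes M$. Necessarily $\beta_n|_W=(\eta_n\otimes1)\alpha$. Take $E'=C_n^\vee\otimes E$ and $t=\eta_n^\vee\otimes1$, and let $b$ correspond to $\beta_n$ under 2.2 (3). Naturality of that bijection gives $b|_W=\alpha\circ t|_W$.

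(2) The claim on translations is clear. If $M$ is perfect in (1), then the cone of $\alpha$ is isomorphic to the restriction of the perfect complex $\operatorname{cone}b$.

(3) Represent $Rj_*Q$ and $Rj_*(Q^\vee)$ by bounded above complexes $N$ and $N'$ of free $A$-modules. For any complex $L$ of $A$-modules,
$$\operatorname{Hom}(Q,L|_W)\simeq H^0(W,Q^\vee\otimes L|_W)\simeq H^0(C\otimes_AN'\otimes_AL),$$
naturally in $L$. This functor therefore commutes with filtered colimits of complexes. Being bounded above, $N$ is the filtered union of its subcomplexes $L$ spanned by finitely many basis vectors. So the isomorphism $Q\to N|_W$ factors through one such $L|_W$, and $L|_W\simeq Q\oplus Q'$ for some $Q'$. The endomorphism $0\oplus1$ of this extendable object has cone $Q\oplus TQ$, and (2) applies. $\square$

**3.3. Proposition.** *Let $X$ be qcqs, let $U\subset X$ be a quasi-compact open, and let $M\in\mathrm D_{\rm qc}(X)$. Every $m\in H^0(U,M)$ equals $(a/s)|_U$ for a fraction on $X$ with $U\subset X_s$.*

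*Proof.* We use induction on the number of affine opens needed to cover $X-U$. If $X=U$, take $m/1$. Otherwise write $X=W\cup V$, where $V$ is affine and $W\supset U$ is a quasi-compact open on which a suitable fraction is already given. View this fraction as one morphism
$$u=(s,a):P\to N|_W,\qquad N=\mathcal O_X\oplus M.$$

The complex $Q=\operatorname{cone}s$ vanishes on $U$. Replace $P$ by $P\oplus Q$, with $u$ zero on the new summand. Nothing changes on $U$, and the cone of $s$ becomes $Q\oplus TQ$. Now apply Lemma 3.2 to the quasi-compact open $W\cap V$ of $V$. By (2) and (3), $P|_{W\cap V}$ is extendable. By (1), we then obtain a perfect complex $E$ on $V$, a morphism $v:E\to N|_V$, and an isomorphism $c:E|_{W\cap V}\to P|_{W\cap V}$, such that $uc=v$ on $W\cap V$.

It remains to glue $u$ and $v$. Put $G=E|_{W\cap V}$, write $(-)_!$ for extension by zero to $X$, and form an exact triangle
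$$G_!\xrightarrow{(c,-1)}P_!\oplus E_!\longrightarrow R\longrightarrow TG_!.$$
The component $G_!\to E_!$ is invertible on $W$, so $P\to R|_W$ is an isomorphism. In the same way $E\simeq R|_V$. Hence $R$ is perfect. By adjunction, $(u,v):P_!\oplus E_!\to N$ vanishes on $G_!$, so it factors through a morphism $R\to N$. This morphism restricts to $u$ on $W$, and is the required fraction. $\square$

## 4. Supports and stalks

In this section $X$ is qcqs.

**4.1. Proposition.** *If $Z\subset X$ is closed and $x\notin Z$, there is a perfect complex whose support contains $Z$ but not $x$.*

*Proof.* Let $\mathcal I$ be a quasi-coherent ideal with zero set $Z$, and let $U$ be an affine neighbourhood of $x$ disjoint from $Z$. By 3.3, write $1\in H^0(U,\mathcal I)$ as $a/s$. The composite $b:P\xrightarrow{a}\mathcal I\to\mathcal O_X$ equals $s$ on $U$, so it is invertible at $x$. At $z\in Z$, the image of $H^0(b_z)$ lies in the proper ideal $\mathcal I_z$, so $b_z$ is not invertible. Take the cone of $b$. $\square$

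*4.2. Notation.* For $x\in X$, let $J(x)$ be the thick subcategory of perfect complexes $P$ with $P_x\simeq0$. Let $S(x)$ be the complementary class of objects. By 2.4 and 4.1,
$$S(x)\subset S(x')\iff x'\in\overline{\{x\}}.\tag{$*$}$$
In particular $S(x)$ determines $x$.

Let $\mathcal K_x=\mathrm D^{\rm perf}(X)/J(x)$ be the Verdier quotient [16, II.2]. Taking stalks gives an exact functor $\mathcal K_x\to\mathrm D(\mathcal O_{X,x})$. It kills no non-zero object, so it reflects isomorphisms.

**4.3. Proposition.** *For every perfect complex $M$, taking stalks gives a bijection*
$$\operatorname{Hom}_{\mathcal K_x}(\mathcal O_X,M)\longrightarrow\operatorname{Hom}_{\mathrm D(\mathcal O_{X,x})}(\mathcal O_{X,x},M_x)=H^0(M_x).$$
*For $M=\mathcal O_X$ it is a ring isomorphism $\operatorname{End}_{\mathcal K_x}(\mathcal O_X)\simeq\mathcal O_{X,x}$. In general it is an isomorphism of modules over this ring.*

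*Proof.* An element of $H^0(M_x)$ comes from $H^0(U,M)$ for some affine neighbourhood $U$ of $x$. By 3.3 it is the germ of a fraction $a/s$ with $x\in X_s$. Then $s$ is invertible in $\mathcal K_x$, and $as^{-1}$ is a preimage. This proves surjectivity for all $M$.

Suppose that $\alpha:\mathcal O_X\to M$ in $\mathcal K_x$ has zero stalk. Complete it to an exact triangle $N\xrightarrow{i}\mathcal O_X\xrightarrow{\alpha}M\to TN$. The element $1\in\mathcal O_{X,x}$ lifts to $H^0(N_x)$, and so, by surjectivity, to a morphism $\beta:\mathcal O_X\to N$ in $\mathcal K_x$. The stalk of $i\beta$ is the identity, so $i\beta$ is invertible. Since $\alpha i\beta=0$, we get $\alpha=0$.

The last two assertions hold because the bijection is induced by an additive functor. $\square$

# Part II. Reconstruction of schemes

## 5. The underlying topological space

*5.1. Definition.* A class of perfect complexes is *multiplicative* if it is non-empty, is stable under isomorphisms and under $\otimes$, and does not contain $0$. By 2.4, each $S(x)$ is multiplicative.

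**5.2. Lemma.** *On a qcqs scheme, every multiplicative class is contained in some $S(x)$. If $x$ is a closed point, then $S(x)$ is a maximal multiplicative class.*

*Proof.* The supports of the members of a multiplicative class are non-empty closed sets, and by 2.4 they form a family stable under finite intersections. By quasi-compactness they have a common point. This is the first claim. The second follows from the first and $(*)$. $\square$

*5.3. Construction.* Let $X,Y$ be qcqs and let $\varphi:\mathrm D^{\rm perf}(X)\to\mathrm D^{\rm perf}(Y)$ be a $\otimes$-equivalence. Choose $E$ with $\varphi E\simeq\mathcal O_Y$. Then
$$\varphi\mathcal O_X\simeq\varphi\mathcal O_X\otimes\varphi E\simeq\varphi(\mathcal O_X\otimes E)\simeq\mathcal O_Y.$$
We fix an isomorphism $\varphi\mathcal O_X\simeq\mathcal O_Y$ and treat it as an identification.

Say that $x\in X$ *matches* $y\in Y$ if, for all perfect $P$,
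$$P_x\simeq0\iff(\varphi P)_y\simeq0.$$
In that case $\varphi$ induces an exact equivalence $\mathcal K_x\to\mathcal K_y$. Applying 4.3 on both sides, to the unit and to the translates of $P$, we obtain a ring isomorphism $\theta_x$ and $\theta_x$-linear bijections:
$$\theta_x:\mathcal O_{X,x}\xrightarrow{\ \sim\ }\mathcal O_{Y,y},\qquad H^n(P_x)\xrightarrow{\ \sim\ }H^n((\varphi P)_y)\quad(n\in\mathbb Z).$$
By construction, for a fraction with values in $\mathcal O_X$ and with $x\in X_s$, we have $y\in Y_{\varphi s}$ and
$$\theta_x\big((a/s)_x\big)=(\varphi a/\varphi s)_y.\tag{$**$}$$

**5.4. Theorem.** *In the situation of 5.3, each $y\in Y$ is matched by a unique point $f(y)\in X$, and $f:Y\to X$ is a homeomorphism.*

*Proof.* By $(*)$, a point of either scheme has at most one match.

Let $x_0\in X$ be closed. The equivalence $\varphi$ induces an inclusion-preserving bijection between the multiplicative classes on the two sides. By 5.2, it carries $S(x_0)$ to a maximal multiplicative class. This class is contained in some $S(y_0)$, hence equal to it. So $x_0$ matches $y_0$.

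Now let $x\in X$ be arbitrary. As $X$ is quasi-compact, $x$ specializes to a closed point $x_0$, and so corresponds to a prime $\mathfrak p\subset\mathcal O_{X,x_0}$. Let $y_0$ be the match of $x_0$. Let $y\in Y$ be the point corresponding to the prime $\mathfrak q=\theta_{x_0}(\mathfrak p)$ of $\mathcal O_{Y,y_0}$. The cohomology sheaves of perfect complexes are quasi-coherent, so for all $P$ and $n$,
$$H^n(P_x)=H^n(P_{x_0})_{\mathfrak p}\simeq H^n((\varphi P)_{y_0})_{\mathfrak q}=H^n((\varphi P)_y).$$
Thus $x$ matches $y$.

A quasi-inverse of $\varphi$ is again a $\otimes$-equivalence, so every point of $Y$ has a match as well. Hence $f$ is a bijection, and $f^{-1}\operatorname{Supph}(P)=\operatorname{Supph}(\varphi P)$ for all $P$. By 2.4 and 4.1, the closed subsets of either scheme are exactly the intersections of supports. So $f$ is a homeomorphism. $\square$

## 6. The main result

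Let $g:Y\to X$ be a morphism of schemes, and write $g^\#$ for the pull-back of functions. Under the identification $Lg^*\mathcal O_X=\mathcal O_Y$, derived pull-back takes multiplication by a function $h$ to multiplication by $g^\#h$. It also commutes with restriction to opens. So for a fraction with values in $\mathcal O_X$,
$$g^\#(a/s)=Lg^*a\,/\,Lg^*s\qquad\text{on }g^{-1}(X_s).\tag{$\dagger$}$$

**6.1. Theorem.** *Let $X$ be qcqs and let $f,g:Y\to X$ be morphisms of schemes. If $Lf^*$ and $Lg^*$ are isomorphic as functors on $\mathrm D^{\rm perf}(X)$, then $f=g$.*

*Proof.* By 2.4, $f^{-1}\operatorname{Supph}(P)=g^{-1}\operatorname{Supph}(P)$ for every perfect $P$. Hence $S(f(y))=S(g(y))$, and $f(y)=g(y)$ for every $y\in Y$.

Let $\zeta:Lf^*\to Lg^*$ be an isomorphism. Its value at $\mathcal O_X$ is multiplication by a unit $e\in\Gamma(Y,\mathcal O_Y)$. For a fraction with values in $\mathcal O_X$, naturality of $\zeta$ and $(\dagger)$ give
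$$g^\#(a/s)=e\cdot f^\#(a/s)\cdot e^{-1}=f^\#(a/s).$$
By 3.3, every germ of $\mathcal O_X$ is the germ of a fraction. So $f^\#=g^\#$. $\square$

**6.2. Theorem.** *Let $X,Y$ be qcqs and let $\varphi:\mathrm D^{\rm perf}(X)\to\mathrm D^{\rm perf}(Y)$ be a $\otimes$-equivalence. The homeomorphism $f$ of 5.4 underlies an isomorphism of schemes $Y\to X$. If $\varphi=Lg^*$ for a morphism $g$, this isomorphism is $g$.*

*Proof.* Let $U\subset X$ be open and let $h\in\mathcal O_X(U)$. Consider the germs
$$\theta_{f(y)}(h_{f(y)})\in\mathcal O_{Y,y},\qquad y\in f^{-1}(U).$$
On any affine open $U'\subset U$ we can write $h=a/s$, by 3.3. By $(**)$, over the open set $f^{-1}(U')$ our germs are those of the single function $\varphi a/\varphi s$. They therefore define a section of $\mathcal O_Y$ over $f^{-1}(U)$.

We obtain a morphism of sheaves of rings $\mathcal O_X\to f_*\mathcal O_Y$ whose stalks are the isomorphisms $\theta_x$. So $f$ is an isomorphism of ringed spaces, hence of schemes.

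If $\varphi=Lg^*$, use the canonical identification $Lg^*\mathcal O_X=\mathcal O_Y$ in 5.3. Then $g(y)$ matches $y$ by 2.4, so $f=g$ on points. The two maps on functions agree by $(**)$, $(\dagger)$ and 3.3. $\square$

## 7. Comments

*7.1. Remark.* The proof gives a recipe for building $X$ from $K=\mathrm D^{\rm perf}(X)$ and $\otimes$. Let $\mathbf 1$ be the unit. Take the complement $J$ of a maximal multiplicative class; by 5.2 and $(*)$, these complements are the $J(x_0)$ with $x_0$ closed. For each prime $\mathfrak p$ of $\operatorname{End}_{K/J}(\mathbf 1)$, form the subcategory
$$\{P\in K\mid\operatorname{Hom}_{K/J}(\mathbf 1,T^nP)_{\mathfrak p}=0\text{ for all }n\in\mathbb Z\}.$$
By 4.3, the subcategories so obtained are exactly the $J(x)$ for $x\in X$, and we take them as points. The sets $\{J(x)\mid P\in J(x)\}$, for $P\in K$, form a basis of the topology. A function is a family of elements of the rings $\operatorname{End}_{K/J(x)}(\mathbf 1)$ which is locally given by one fraction $\mathbf 1\leftarrow P\to\mathbf 1$.

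*7.2. Remark.* The compatibility of $\varphi$ with $\otimes$ was used twice: to recognize the unit and to recognize the closed points. The rest of Section 5 needs only an exact equivalence.

*7.3. Remark.* We have not shown that every prime $\otimes$-ideal of $\mathrm D^{\rm perf}(X)$ is some $J(x)$, and we do not recover Thomason's classification. In the language of [3], that statement amounts to the injectivity of the comparison maps $\operatorname{Spc}(\mathcal K_{x_0})\to\operatorname{Spec}\mathcal O_{X,x_0}$. The formula in 7.1 defines a section of each of these maps in terms of the category alone. Equivalences preserve this section, and reconstruction requires nothing more.

## References

1. P. Balmer, *Presheaves of triangulated categories and reconstruction of schemes*, Math. Ann. **324** (2002), pp. 557–580; arXiv:math/0111049.
2. P. Balmer, *The spectrum of prime ideals in tensor triangulated categories*, J. Reine Angew. Math. **588** (2005), pp. 149–168.
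3. P. Balmer, *Spectra, spectra, spectra – Tensor triangular spectra versus Zariski spectra of endomorphism rings*, Algebr. Geom. Topol. **10** (2010), pp. 1521–1563.
4. B. Bhatt, *Algebraization and Tannaka duality*, Camb. J. Math. **4** (2016), pp. 403–461.
5. A. Bondal, M. Van den Bergh, *Generators and representability of functors in commutative and noncommutative geometry*, Mosc. Math. J. **3** (2003), pp. 1–36.
6. A. B. Buan, H. Krause, Ø. Solberg, *Support varieties: an ideal approach*, Homology Homotopy Appl. **9** (2007), pp. 45–74.
7. A. Chedalavada, *Affineness and reconstruction in higher Zariski geometry*, arXiv:2510.16964 (2025).
8. J. Kock, W. Pitsch, *Hochster duality in derived categories and point-free reconstruction of schemes*, Trans. Amer. Math. Soc. **369** (2017), pp. 223–261.
9. Y.-H. Liu, *Functors on triangulated tensor categories*, arXiv:1105.2197 (2011).
10. A. Neeman, *The chromatic tower for $D(R)$*, Topology **31** (1992), pp. 519–532.
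11. A. Neeman, *The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel*, Ann. Sci. École Norm. Sup. (4) **25** (1992), pp. 547–566.
12. The Stacks Project Authors, *The Stacks Project*, stacks.math.columbia.edu.
13. G. Stevenson, *Some notes on tensor triangular geometry*, arXiv:2602.08480 (2026).
14. R. W. Thomason, *The classification of triangulated subcategories*, Compositio Math. **105** (1997), pp. 1–27.
15. R. W. Thomason, T. Trobaugh, *Higher algebraic $K$-theory of schemes and of derived categories*, in: The Grothendieck Festschrift III, Progr. Math. 88, Birkhäuser 1990, pp. 247–435.
16. J.-L. Verdier, *Des catégories dérivées des catégories abéliennes*, Astérisque **239** (1996).
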